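\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,bm}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\inn}{\mathrm{in}}
\begin{document}

\title{Brill--Noether existence on graphs with large edge multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker conjectured that a finite graph of genus $g$ has a divisor of degree $d$ and rank at least $r$ whenever $(r+1)(g-d+r)\leq g$. We study the conjecture for arbitrary subdivisions of graphs in which adjacent vertices are joined by at least $k$ edges. With no assumption on the underlying simple graph or on the subdivision, we prove it for $r+1\leq g^{1/3}$ when $k\geq 1600$, and in all ranks when moreover $k\geq 400g^{1/4}$. We also prove it in all ranks, with $k$ independent of $g$, when the multiplicities are comparable and the underlying simple graph is a rectangular grid, or has bounded valence and treewidth. The divisors are supported on the original vertices, and the proofs do not use algebraic curves.
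\end{abstract}

\section{Introduction}
The classical existence theorem for special divisors says that a smooth curve of genus $g$ has a $\mathfrak g^r_d$ when
$$\rho(g,r,d)=g-(r+1)(g-d+r)$$
is nonnegative. Baker \cite[Conjecture 3.9(1)]{baker} conjectured the same statement for finite graphs, with the rank of Baker and Norine \cite{bn}. By specialization from curves he proved it for metric graphs, and hence for a suitable uniform subdivision of any finite graph. Christ and Ma \cite{cm} bound the subdivision that is needed. This does not settle the conjecture, since subdividing can lower the gonality \cite{dsw}.

The conjecture is known in genus at most five \cite{ar} and for some families, such as complete graphs \cite{cl} and cactus graphs \cite{duong}. In degree $g-1$, Manjunath proved it for sufficiently dense graphs \cite{man1}, and up to a constant factor for several families of expanders \cite{man2}. His hypotheses are lost when the edges are subdivided arbitrarily.

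Subdivisions arise naturally in the theory of limit linear series. Following Osserman \cite{osserman}, let $X_0$ be a nodal curve with dual graph $G$, and let $\bm n\colon E(G)\to\mathbb Z_{>0}$ be a chain structure. Replacing each edge $e$ by a path of $\bm n(e)$ edges gives a graph $\widetilde G$. Merging parallel edges of $G$ gives a simple graph $\overline G$, and $X_0$ is of pseudocompact type if $\overline G$ is a tree. For such curves, He \cite{he} compared the limit linear series of Osserman with those of Amini and Baker \cite{ab}, and obtained smoothing and lifting theorems when at most three edges join any two vertices. If the components are rational, a limit $\mathfrak g^r_d$ on $(X_0,\bm n)$ gives a divisor of degree $d$ and rank at least $r$ on $\widetilde G$. Baker's conjecture thus asks whether the most basic necessary condition for the existence of such a series holds for every $\bm n$. When $\overline G$ is a tree, the rank one case for $G$ itself is proved in \cite{banana}, and divisors of positive rank on the associated metric graphs are studied in \cite{mt}.

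Here we allow both $\overline G$ and $\bm n$ to be arbitrary, and assume instead that the number of parallel edges is large. The \textbf{multiplicity} of an edge of $\overline G$ is the number of edges of $G$ over it.

\begin{thm}\label{main}
Let $G$ be a graph of genus $g$ whose multiplicities are all at least $k$, where $k\geq 1600$, and let $\bm n$ be any chain structure. Suppose that $r\geq 0$, that $\rho(g,r,d)\geq 0$, and that
$$\min\{r+1,\ g-d+r\}^3\leq (k/400)^2g.$$
Then $\widetilde G$ has a divisor of degree $d$ and rank at least $r$, supported on $V(G)$.

In particular, Baker's conjecture holds for $\widetilde G$ whenever $r+1\leq g^{1/3}$. It holds for all $r$ and $d$ if $k\geq 400g^{1/4}$.
\end{thm}

For two classes of graphs $\overline G$ we reach all ranks with $k$ independent of the genus. We write $P_t\,\square\,H$ for the Cartesian product of the path on $t$ vertices with a graph $H$.

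\begin{thm}\label{all ranks}
Suppose that all multiplicities of $G$ lie between $k$ and $2k$, and that $\overline G$ has maximal valence $\delta$. Assume one of the following:

$\mathrm{(1)}$ $\overline G$ has treewidth $\tau$, and $k\geq 14000\,\delta(\tau+1)$;

$\mathrm{(2)}$ $\overline G=P_t\,\square\,H$ with $t\geq |V(H)|$, and $k\geq 10^8\delta$.

Then for every chain structure $\bm n$, Baker's conjecture holds for $\widetilde G$ in all ranks and degrees.
\end{thm}

We do not prove the conjecture in general. Even for large fixed $k$, our results leave open the ranks between order $g^{1/3}$ and order $g^{1/2}$ for a general $\overline G$. Ranks below $k/4$, including the gonality, are easy on these graphs (Lemma \ref{small}), so the content of the theorems lies in ranks that are large compared with $k$. The constants have not been optimized.

In Section 2 we show that a divisor of small rank gives a solution of a nonlinear Laplace equation on $\widetilde G$. In Section 3 we give three constructions of divisors for which no solution exists. The first uses large edge cuts. The second uses many disjoint subgraphs with few boundary vertices, and places chips on these vertices by Brouwer's fixed point theorem. The third uses a chain of connected separating sets. The last two need no assumption on multiplicities. For instance, the third gives divisors of degree $g-1$ and rank of order $\sqrt g$ on arbitrary subdivisions of ordinary grids (Example \ref{grid}). In Section 4 we combine the constructions. Each of them gains a factor proportional to $k$, which pays for all the constants lost along the way.

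\subsection{Conventions and Notations.}
The graph $G$ is finite, connected and loopless, with at least two vertices. We write $V=V(G)\subset V(\widetilde G)$, and $g=|E(G)|-|V|+1$ for the common genus of $G$ and $\widetilde G$. Linear equivalence and the rank $r(D)$ always refer to $\widetilde G$. The canonical divisor $K=\sum_v(\val(v)-2)v$ is supported on $V$.

We identify divisors with functions on vertices, and write $F(U)=\sum_{v\in U}F(v)$. For $U\subset V$, let $\partial U$ be the set of edges of $G$ with exactly one end in $U$, let $e(U)$ be the number of edges of $G$ with both ends in $U$, and let $\vol(U)=\sum_{v\in U}\val(v)$.

For $v\in V(\widetilde G)$, a sum $\sum_{vw}$ runs over the edges of $\widetilde G$ at $v$, with $w$ denoting the other end. The Laplacian is $\Delta f(v)=\sum_{vw}(f(v)-f(w))$.

\section{Preliminaries}
\subsection{Ranks on a subdivided graph.} We use the following known results.

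\begin{thm}\label{known}
Let $D$ be a divisor on $\widetilde G$.

$\mathrm{(1)}$ $\mathrm{(}$\cite[Theorem 1.12]{bn}$\mathrm{)}$ We have $r(D)-r(K-D)=\deg D-g+1$.

$\mathrm{(2)}$ $\mathrm{(}$\cite[Theorem 3.3]{bn}$\mathrm{)}$ If $D$ is not equivalent to an effective divisor, then there is a linear order on $V(\widetilde G)$ such that $\nu-D$ is equivalent to an effective divisor. Here $\nu(v)+1$ is the number of edges joining $v$ to earlier vertices, so that $\deg\nu=g-1$.

$\mathrm{(3)}$ $\mathrm{(}$\cite{hkn,luo}$\mathrm{)}$ For $r\geq 0$, we have $r(D)\geq r$ if $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$ supported on $V$.
\end{thm}

Part (3) combines two facts: the rank on $\widetilde G$ equals the rank on the associated metric graph, and the vertex set of a loopless model is rank-determining.

\begin{defn}
A pair $(a,b)$ of positive integers is \textbf{attained} if there is a divisor supported on $V$ of degree at most $g-1+a-b$ and rank at least $a-1$.
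\end{defn}

\begin{rem}\label{reduction}
By adding chips we may make the degree exactly $g-1+a-b$. Passing to $K-D$ then shows that $(a,b)$ is attained if and only if $(b,a)$ is.

Given $r\geq0$ and $d$, put $a=r+1$ and $b=g-d+r$. If $b\leq 0$, every divisor of degree $d$ has rank at least $r$. The pairs $(1,b)$ with $b\leq g$ are attained by the zero divisor. For Baker's conjecture it is therefore enough to attain the pairs with $2\leq a\leq b$ and $ab\leq g$.
\end{rem}

\subsection{Potentials of divisors of small rank.}
Let $m=|V(\widetilde G)|$. For $x\in\mathbb R\backslash\mathbb Z$ put $\Phi(x)=\lfloor x\rfloor+\frac12$. This function is odd, and $\Phi(x)\geq\frac12$ for $x>0$.

\begin{lem}\label{potential}
Let $a\geq1$, let $D$ be a divisor with $r(D)\leq a-2$, and put $\mu=D-K/2$. Then there are an effective divisor $E$ of degree $a-1$ supported on $V$, an effective divisor $E'$ on $\widetilde G$ of degree $g-2+a-\deg D$, and a function $h\colon V(\widetilde G)\to\mathbb R$, such that $h(v)-h(w)\in\frac1m\mathbb Z\backslash\mathbb Z$ for $v\neq w$ and
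\begin{equation}\label{laplace}
\sum_{vw}\Phi(h(v)-h(w))=\mu(v)-E(v)+E'(v)\qquad\text{for all }v\in V(\widetilde G).
\end{equation}
\end{lem}
\begin{proof}
By Theorem \ref{known}(3) we can choose $E$ such that $D-E$ is not equivalent to an effective divisor. By Theorem \ref{known}(2) we have $D-E+E'=\nu+\Delta f$, with $E'$ effective and $f$ integer valued. Let $\pi(v)\in\{0,\dots,m-1\}$ be the position of $v$ in the order defining $\nu$, and put $h=f+\pi/m$.

Then $\Phi(h(v)-h(w))$ equals $f(v)-f(w)+\frac12$ if $w$ precedes $v$, and $f(v)-f(w)-\frac12$ otherwise. The left side of \eqref{laplace} is therefore $\Delta f(v)+\nu(v)-K(v)/2$, which equals the right side.
\end{proof}

Since $\Phi$ is odd, when we sum \eqref{laplace} over a set of vertices only the edges leaving that set contribute to the left side.

\subsection{Balanced orientations.}\label{orientations}
Suppose $G$ has no bridges. By Seymour's theorem \cite{seymour}, $G$ has an orientation $\mathcal O$ carrying a circulation with values in $\{1,\dots,5\}$. We fix such an orientation. Let $\inn(U)$ be the number of edges of $\partial U$ directed into $U$. The circulation has zero net flow across $\partial U$, so
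\begin{equation}\label{balanced}
\inn(U)\geq |\partial U|/6\qquad\text{for all }U\subset V.
\end{equation}
Let $D_{\mathcal O}=\sum_{v\in V}(\inn(\{v\})-1)v$ be the associated divisor of degree $g-1$. Such divisors are studied in \cite{abks,backman}.

\begin{defn}
Given a linear order on $V$, a \textbf{basin} is a union of connected components of the subgraph of $G$ induced on an initial segment. In particular every initial segment is a basin.
\end{defn}

The chain structure does not appear in the conclusion of the next lemma.

\begin{lem}\label{basins}
Let $a,b\geq 1$, and let $F$ be a divisor of degree $a-b$ supported on $V$, with $r(D_{\mathcal O}+F)\leq a-2$. Then there are a linear order on $V$ and an effective divisor $E$ of degree $a-1$ on $V$, such that for every basin $U$:

$\mathrm{(1)}$ $\inn(U)+F(U)\leq E(U)$;

$\mathrm{(2)}$ $F(C)>-b$ for every union $C$ of connected components of $G\backslash U$.
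\end{lem}
\begin{proof}
Apply Lemma \ref{potential} to $D_{\mathcal O}+F$, and order $V$ by increasing $h$. We have $\deg E'=b-1$. The function $\mu$ is supported on $V$, and
$$\mu(S)=F(S)+\inn(S)-|\partial S|/2\qquad\text{for }S\subset V.$$

Let $U$ be a basin coming from the segment $\{v\in V\colon h(v)\leq x\}$. Consider the subgraph of $\widetilde G$ induced on $\{h\leq x\}$, and let $\widetilde U$ be the union of its components that meet $U$. Then $\widetilde U\cap V=U$. At least $|\partial U|$ edges leave $\widetilde U$, and $h$ increases along each of them. Summing \eqref{laplace} over $\widetilde U$ gives $\mu(U)-E(U)\leq-|\partial U|/2$, which is (1).

Let $\widetilde C$ be the union of the components of $\widetilde G\backslash\widetilde U$ that meet $C$. Then $\widetilde C\cap V=C$. Every edge leaving $\widetilde C$ ends in $\widetilde U$, so $h$ decreases along it. Summing \eqref{laplace} over $\widetilde C$ gives $\mu(C)+b-1\geq|\partial C|/2$. Hence $F(C)+b-1\geq|\partial C|-\inn(C)\geq0$.
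\end{proof}

\section{Three constructions of special divisors}
Throughout this section the chain structure $\bm n$ is arbitrary.

\subsection{Large cuts.}
On a well connected graph, divisors close to $K/2$ have large rank. This principle also underlies \cite{man2}, where it is proved by spectral methods. We need a version in terms of cuts that allows many chips to be removed.

\begin{prop}\label{cuts}
Suppose all multiplicities of $G$ are at least $12$. Let $a\geq 1$ be an integer and $\omega\colon V\to\mathbb R_{\geq0}$ a function. Suppose that every linear order on $V$ has an initial segment $U$ with
$$|\partial U|/12-\omega(U)\geq a.$$
Then $(a,b)$ is attained for every positive integer $b\leq\omega(V)$.
\end{prop}
\begin{proof}
Choose a rooted spanning tree of $\overline G$, and let $T_v$ consist of $v$ and its descendants. Let $A$ be the divisor on $V$ with $A(T_v)=\lfloor\omega(T_v)\rfloor$ for all $v$. Put $\epsilon(v)=A(T_v)-\omega(T_v)\in(-1,0]$. Then $A(v)-\omega(v)$ equals $\epsilon(v)$ minus the sum of $\epsilon$ over the children of $v$. It follows that $A(U)-\omega(U)$ is at most the number of tree edges with exactly one end in $U$. By the assumption on multiplicities,
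$$A(U)\leq\omega(U)+|\partial U|/12.$$

By \eqref{balanced}, every linear order therefore has an initial segment with $\inn(U)-A(U)\geq a$. Lemma \ref{basins}(1), applied with $F=-A$, shows that $r(D_{\mathcal O}-A)\geq a-1$. This divisor has degree $g-1-\lfloor\omega(V)\rfloor$.
\end{proof}

\subsection{Subgraphs with few ports.}
A \textbf{port} of $H\subset V$ is a vertex of $H$ that is adjacent in $G$ to a vertex outside $H$.

\begin{thm}\label{wells}
Let $H_1,\dots,H_N$ be disjoint nonempty subsets of $V$, where $N\geq2$, and let $p_i$ be the number of ports of $H_i$. Let $a,s\geq1$ and $B$ be integers with $Ns\geq a$ and
$$e(H_i)-s|H_i|-ap_i\geq B\qquad\text{for all }i.$$
Then there is a divisor supported on $V$ of rank at least $a-1$ and degree at most $g-1-B+\sum_ip_i$.
\end{thm}

We will place chips on the ports so that any potential $h$ as in Lemma \ref{potential} has a local minimum inside each $H_i$. Each such minimum uses up $s$ chips of $E$. The required numbers of chips depend on $\bm n$, and we first find them as real numbers.

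\begin{nota}\label{well notation}
Let $Q_i$ be the set of ports of $H_i$, which is nonempty since $G$ is connected. Put $Q=\bigcup Q_i$. For $v\in H_i$, let $d_i(v)$ be the number of edges of $G$ joining $v$ to $H_i$. Let $\widetilde H_i\subset V(\widetilde G)$ consist of $H_i$ and the vertices inserted in edges with both ends in $H_i$.

For $P\in\mathbb R^Q$, let $D_P$ be the real divisor equal to $P$ on $Q$, to $s-1$ on each $H_i\backslash Q_i$, and to zero elsewhere. Put $\mu_P=D_P-K/2$. Let $\mathcal P\subset\mathbb R^Q$ be the affine hyperplane on which $\deg D_P=g-1-B$.

Let $\psi\colon\mathbb R\to\mathbb R$ be the continuous function that agrees with $\Phi$ at distance at least $1/m$ from $\mathbb Z$ and is linear on the remaining intervals. Put
$$\varepsilon=1/|E(\widetilde G)|,\qquad\varphi(x)=(1-\varepsilon)\psi(x)+\varepsilon x.$$
Then $\varphi$ is odd and has slope at least $\varepsilon$. We have $|\varphi(x)-x|\leq\frac12$ for all $x$, and $|\varphi-\Phi|\leq\varepsilon/2$ on $\frac1m\mathbb Z\backslash\mathbb Z$. Define
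$$Lu(v)=\sum_{vw}\varphi(u(v)-u(w)).$$

For $P\in\mathcal P$, let $u_i$ be the unique function on $V(\widetilde G)$ with
$$u_i=0\ \text{ on }\widetilde H_i,\qquad Lu_i=\mu_P\ \text{ outside }\widetilde H_i.$$
It exists and depends continuously on $P$, because $L$ is the gradient of a function that is strongly convex on the space of functions vanishing on $\widetilde H_i$. Finally put
$$T_i(P)=(\mu_P-Lu_i)|_{Q_i}.$$
\end{nota}

\begin{lem}\label{fixed point}
There is a $P\in\mathcal P$ such that $T_i(P)(v)+d_i(v)/2\geq a$ for all $i$ and all $v\in Q_i$.
\end{lem}
\begin{proof}
The values of $\mu_P$ sum to $-B$. The values of $Lu_i$ sum to zero, and $Lu_i$ vanishes on $\widetilde H_i\backslash Q_i$. Hence the sum of the coordinates of $T_i(P)$ is
$$t_i:=-B-\sum_{v\in H_i\backslash Q_i}\bigl(s-d_i(v)/2\bigr),$$
which does not depend on $P$. So $T=(T_i)_i$ maps $\mathcal P$ to the affine space
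$$\mathcal T=\{y\in\mathbb R^Q\colon y(Q_i)=t_i\text{ for all }i\}$$
of dimension $|Q|-N$. Moreover,
$$t_i+\sum_{v\in Q_i}d_i(v)/2=-B+e(H_i)-s(|H_i|-p_i)\geq ap_i.$$
Thus some point of $\mathcal T$ satisfies the required inequalities, and it suffices to prove that $T$ is surjective.

Define $T^0\colon\mathcal P\to\mathcal T$ in the same way as $T$, with $\Delta$ in place of $L$. This map is affine. Suppose $P'$, extended by zero outside $Q$, lies in the kernel of its linear part. Then for each $i$ there is a function $u_i'$ vanishing on $\widetilde H_i$ with $\Delta u_i'=P'$ at every vertex of $\widetilde G$. These functions differ by constants. So $u_1'$ is zero on $\widetilde H_1$, constant on each of the other $\widetilde H_i$, and harmonic elsewhere. It is determined by these $N-1$ constants, and hence so is $P'$. The kernel therefore has dimension at most $N-1$. As $\dim\mathcal P=|Q|-1$, the map $T^0$ is surjective. Let $S$ be an affine right inverse of $T^0$.

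The difference $Lu-\Delta u$ is bounded independently of $u$. So $u_i$ differs from the solution of the corresponding linear problem by a bounded amount, and $T-T^0$ is bounded on $\mathcal P$. Given $y\in\mathcal T$, the continuous map
$$\mathcal T\to\mathcal T,\qquad z\mapsto y-(T-T^0)(Sz),$$
has bounded image. By Brouwer's theorem it has a fixed point $z$, and then $T(Sz)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wells}]
Take $P$ as in Lemma \ref{fixed point}, and obtain $D$ by rounding up the coefficients of $D_P$. Then $\deg D\leq g-1-B+|Q|$ and $\mu:=D-K/2\geq\mu_P$. Suppose that $r(D)\leq a-2$, and take $E,E',h$ as in Lemma \ref{potential}. Fix $i$, and let $v_0$ be the vertex of $\widetilde H_i$ where $h$ is smallest.

We claim that $v_0$ is not a port. Suppose it is, and put
$$U=\{v\in V(\widetilde G)\colon h(v)-u_i(v)\leq h(v_0)\}.$$
Then $U\cap\widetilde H_i=\{v_0\}$. For an edge $vw$ with $v\in U$ and $w\notin U$ we have $h(v)-h(w)<u_i(v)-u_i(w)$, and so
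$$\Phi(h(v)-h(w))\leq\varphi(u_i(v)-u_i(w))+\varepsilon/2.$$
Among these edges are the $d_i(v_0)$ edges from $v_0$ to the rest of $\widetilde H_i$. For each of those we have the stronger inequality
$$\Phi(h(v_0)-h(w))\leq-\tfrac12=\varphi(u_i(v_0)-u_i(w))-\tfrac12.$$
Summing \eqref{laplace} over $U$, we get
$$\mu_P(U)-E(U)\leq (Lu_i)(U)-d_i(v_0)/2+\tfrac12.$$
On the other hand $(Lu_i)(U)=\mu_P(U)-T_i(P)(v_0)$. Hence $E(U)\geq a-\frac12$, which is impossible since $\deg E=a-1$. This proves the claim.

All neighbors of $v_0$ in $\widetilde G$ therefore lie in $\widetilde H_i$, and have larger values of $h$. Equation \eqref{laplace} at $v_0$ gives
$$E(v_0)\geq\mu(v_0)+\val(v_0)/2=D(v_0)+1\geq1.$$
Since $E$ is supported on $V$, we have $v_0\in H_i\backslash Q_i$, and so $E(v_0)\geq s$. This holds for every $i$. Thus $\deg E\geq Ns\geq a$, a contradiction.
\end{proof}

\subsection{Chains of separators.}
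In Theorem \ref{wells} each port costs $a$ chips, which is too much in the highest ranks. The next construction avoids this cost.

\begin{defn}
Let $\lambda,\kappa$ be positive integers. A \textbf{$(\lambda,\kappa)$-layering of length $t$} is a sequence of disjoint nonempty sets $L_1,\dots,L_t\subset V$, called \textbf{layers}, such that:

(1) for $i<j<l$, every path in $G$ from $L_i$ to $L_l$ meets $L_j$;

(2) whenever a layer is split into two nonempty parts, at least $\lambda$ edges of $G$ join the parts;

(3) there are $\kappa$ edge-disjoint paths from $L_1$ to $L_t$.
\end{defn}

The layers need not cover $V$. Each layer is connected by (2). By (1), the layers that meet a connected set of vertices are consecutive.

\begin{thm}\label{layers}
Suppose $G$ has no bridges and has a $(\lambda,\kappa)$-layering of length $t$. If
$$\max\{\lambda,16\}\leq\kappa\leq a\leq b\qquad\text{and}\qquad 5000\,ab\leq t\lambda\kappa,$$
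then $(a,b)$ is attained.
\end{thm}

The divisor will have alternating stretches of surplus and deficit, in the spirit of the lattice paths that describe special divisors on a chain of loops \cite{cdpr}.

\begin{nota}\label{layer notation}
Put
$$\eta=\lambda/24,\qquad\ell=\lceil24b/\lambda\rceil\leq25b/\lambda,\qquad N=\lceil16a/\kappa\rceil\leq17a/\kappa.$$
Then $t\geq10\ell N$. Let $c_i=\lfloor\eta i\rfloor-\lfloor\eta(i-1)\rfloor$. Any $x$ consecutive $c_i$ have sum at most $\lceil\eta x\rceil$, and any $2\ell$ consecutive $c_i$ have sum at least $2b$.

We can therefore choose integers $\sigma(0)=0,\sigma(1),\dots,\sigma(t)$ with $|\sigma(i)-\sigma(i-1)|\leq c_i$ as follows. On four successive blocks of $2\ell$ indices, $\sigma$ rises to $b$, stays equal to $b$, falls to $-b$, and stays equal to $-b$. This pattern occurs $N$ times. On the remaining indices $\sigma$ rises to $\sigma(t)=a-b$. In each of the $N$ occurrences, we call the union of the last three blocks a \textbf{zone}.

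Choose $z_i\in L_i$, and put $F=\sum_i(\sigma(i)-\sigma(i-1))z_i$. This divisor has degree $a-b$.
\end{nota}

\begin{lem}\label{no necks}
Let $U\subset V$ be connected, with $\inn(U)+F(U)\leq a-1$. If $U$ meets each of $\ell$ consecutive layers, then it contains one of them.
\end{lem}
\begin{proof}
Let $L_p,\dots,L_q$ be the layers that meet $U$. Let $J$ run over the maximal intervals of indices $i$ with $L_i\not\subset U$, and put $x_J=|J\cap[p,q]|$. Let $C_J$ be the union of the components of $G\backslash U$ that meet $\bigcup_{i\in J}L_i$.

Between any two of these intervals there is a layer contained in $U$, so the sets $C_J$ are disjoint. Each layer with index in $J\cap[p,q]$ contains at least $\lambda$ edges of $\partial C_J$. By \eqref{balanced}, at least $\lceil\lambda x_J/6\rceil$ edges are directed out of $C_J$, and all of them enter $U$. Hence $\inn(U)\geq\sum_J\lceil\lambda x_J/6\rceil$. We also have
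$$F(U)=\sigma(q)-\sigma(p-1)-\sum_{p\leq i\leq q,\ z_i\notin U}F(z_i)\geq-2b-\sum_J\lceil\eta x_J\rceil.$$
Therefore
$$\sum_J\bigl(\lceil\lambda x_J/6\rceil-\lceil\lambda x_J/24\rceil\bigr)\leq3b-1.$$
Each summand is nonnegative and greater than $\lambda x_J/8-1$. So $x_J<24b/\lambda\leq\ell$ for all $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layers}]
Suppose that $r(D_{\mathcal O}+F)\leq a-2$, and take an order and a divisor $E$ as in Lemma \ref{basins}. Fix a zone $Z$. Take the shortest initial segment that contains a layer $L_j$ with $j\in Z$, and let $U$ be its component containing $L_j$. Any layer with index in $Z$ that lies in this segment contains its last vertex. So $L_j$ is the only such layer. By Lemma \ref{basins}(1), Lemma \ref{no necks} applies to $U$.

Suppose $j$ is among the first $\ell$ indices of $Z$. By Lemma \ref{no necks}, $U$ misses $L_i$ for $i\geq j+\ell$. Let $C$ be the union of the components of $G\backslash U$ that meet a layer of index greater than $j$. It contains $z_i$ for all $i\geq j+\ell$, and for no $i\leq j$. As $\sigma=b$ on $[j,j+\ell]$, we get
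$$F(C)=\sigma(t)-b=a-2b\leq-b.$$
This contradicts Lemma \ref{basins}(2).

Suppose $j$ is among the last $\ell$ indices of $Z$. Then $U$ misses $L_i$ for $i\leq j-\ell$, and $\sigma=-b$ on $[j-\ell,j]$. The union $C$ of the components of $G\backslash U$ that meet a layer of index less than $j$ has $F(C)=-b$. This is again a contradiction.

Thus $j\pm\ell\in Z$. By Lemma \ref{no necks}, $U$ misses $L_{j-\ell}$ and $L_{j+\ell}$, so it only meets layers with index in $Z$. In particular it misses $L_1$ and $L_t$. Each of the $\kappa$ paths between these two layers enters and leaves $U$, so $|\partial U|\geq2\kappa$. If $U$ meets $x$ layers other than $L_j$, then also $|\partial U|\geq\lambda x$ and $F(U)\geq-\lceil\eta(x+1)\rceil$. By Lemma \ref{basins}(1) and \eqref{balanced},
$$E(U)\geq\frac{2\kappa+\lambda x}{12}-\frac{\lambda(x+1)}{24}-1\geq\frac\kappa8-1\geq\frac\kappa{16}.$$

Two connected basins are either nested or disjoint. The basins obtained from two different zones are not nested, since each contains a layer that the other misses. Hence $\deg E\geq N\kappa/16\geq a$, a contradiction.
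\end{proof}

\begin{ex}\label{grid}
Let $G=P_t\,\square\,P_w$ be an ordinary grid, with all multiplicities one and $t\geq w\geq16$. Suppose that $a=\lfloor\sqrt{tw}/5000\rfloor$ is at least $16$. The copies of $P_w$ form a $(1,\kappa)$-layering with $\kappa=\min\{w,a\}$, and Theorem \ref{layers} shows that $(a,a)$ is attained. So every subdivision of $G$ has a divisor of degree $g-1$ and rank at least $\sqrt g/5000-2$. This is the order of magnitude predicted by Baker's conjecture, uniformly in the shape of the grid and in the subdivision.
\end{ex}

\section{Existence of special divisors for large multiplicities}
In this section all multiplicities are at least $k\geq1600$. By Remark \ref{reduction} we fix integers with $2\leq a\leq b$ and $ab\leq g$, and aim to show that $(a,b)$ is attained. Since $|E(G)|\geq k(|V|-1)$, we have
\begin{equation}\label{size}
|V|\leq\frac{2g}{k-1}\qquad\text{and}\qquad2g\leq\vol(V)\leq4g.
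\end{equation}

\begin{lem}\label{small}
If $a\leq k/4$, then $(a,b)$ is attained.
\end{lem}
\begin{proof}
The divisor $(a-1)\sum_{v\in V}v$ has rank at least $a-1$ by Theorem \ref{known}(3). By \eqref{size} its degree is at most $g/2$, and $g/2\leq g-b$.
\end{proof}

From now on we assume that $a>k/4$. We remove sets with small boundary for as long as possible, as is standard in expander decompositions (cf.\ \cite{kvv}).

\begin{nota}\label{removal}
Put
$$s=\lfloor k/8\rfloor,\qquad N=\lceil a/s\rceil,\qquad\theta=\frac k{64a},\qquad M=\frac{\vol(V)}{8N}.$$
Then $2\leq N\leq9a/k+1\leq13a/k$, and therefore
\begin{equation}\label{parameters}
\theta<\frac1{16},\qquad M\geq\frac{kg}{52a},\qquad\theta M\geq\frac{k^2g}{3328a^2}.
\end{equation}

Start with $R=V$. Call a nonempty set $S\subset R$ \textbf{removable} if $\vol(S)\leq M$ and at most $\theta\,\vol(S)$ edges join $S$ to $R\backslash S$. Volumes are always computed in $G$. While there is a removable set, choose one and delete it from $R$. From here on $R$ denotes the final set.
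\end{nota}

\begin{lem}\label{small remainder}
If $\vol(R)\leq\vol(V)/2$, then $(a,b)$ is attained.
\end{lem}
\begin{proof}
An edge in the boundary of a deleted set is counted in Notation \ref{removal} when the first of its ends is deleted, and it lies in at most two such boundaries. Summing over the deleted sets gives $\sum|\partial S|\leq2\theta\sum\vol(S)$. So the deleted sets with $|\partial S|\leq4\theta\,\vol(S)$ carry at least half of the deleted volume. Their total volume is thus at least $\vol(V)/4=2NM$.

Each of them has volume at most $M$. We can therefore form from them disjoint unions $H_1,\dots,H_N$ with $M\leq\vol(H_i)<2M$. These satisfy $|\partial H_i|\leq4\theta\,\vol(H_i)\leq\vol(H_i)/4$. Every vertex has valence at least $k$, and every port of $H_i$ lies on at least $k$ edges of $\partial H_i$. Hence
$$e(H_i)\geq\frac38\vol(H_i),\qquad s|H_i|\leq\frac18\vol(H_i),\qquad p_i\leq\frac{|\partial H_i|}k\leq\frac{\vol(H_i)}{16a}.$$
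So Theorem \ref{wells} applies with $B=\lceil3M/16\rceil$. By \eqref{size} and \eqref{parameters},
$$B-\sum_ip_i\geq\Bigl(\frac{3k}{832}-\frac14\Bigr)\frac ga\geq b,$$
and the lemma follows.
\end{proof}

\begin{lem}\label{large remainder}
If $\vol(R)>\vol(V)/2$ and $a^3\leq(k/400)^2g$, then $(a,b)$ is attained.
\end{lem}
\begin{proof}
Put $\omega(v)=\theta\,\val(v)/24$ for $v\in R$, and $\omega(v)=0$ otherwise. We have
$$\omega(V)\geq\frac{kg}{1536a}\geq b\qquad\text{and}\qquad\frac{\theta M}{48}\geq\frac{k^2g}{160000a^2}\geq a.$$
By Proposition \ref{cuts}, it suffices to find in each linear order an initial segment $U$ with $|\partial U|/12-\omega(U)\geq\theta M/48$.

Let $U$ be the shortest initial segment with $\vol(U\cap R)\geq M/2$, and let $v$ be its last vertex. Suppose first that $\vol(U\cap R)\leq M$. Since $U\cap R$ is not removable, we have $|\partial U|>\theta\,\vol(U\cap R)$. Hence
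$$|\partial U|/12-\omega(U)\geq\theta\,\vol(U\cap R)/24\geq\theta M/48.$$

Otherwise $\val(v)>M/2$ and $\vol(U\cap R)\leq2\val(v)$. Each edge at $v$ belongs to $\partial U$ or to $\partial(U\backslash\{v\})$. So one of these two segments, say $U'$, has $|\partial U'|\geq\val(v)/2$. Then
$$|\partial U'|/12-\omega(U')\geq\Bigl(\frac1{24}-\frac\theta{12}\Bigr)\val(v)\geq\frac M{64}\geq\frac{\theta M}{48},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement follows from Remark \ref{reduction} and Lemmas \ref{small}, \ref{small remainder} and \ref{large remainder}. Since $k\geq400$, its numerical hypothesis holds when $r+1\leq g^{1/3}$. Finally, $\rho(g,r,d)\geq0$ implies $\min\{r+1,g-d+r\}\leq\sqrt g$, so the hypothesis always holds when $k\geq400g^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all ranks}]
(1) By Lemma \ref{small remainder} it suffices to show that $\vol(R)<M/2$. Suppose not. Since $g\geq a^2$ and $a>k/4$, \eqref{parameters} gives $M\geq k^2/208$ and $\theta M\geq k^2/3328$. In particular every vertex has valence at most $2k\delta\leq M/2$.

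Take a rooted tree decomposition of width at most $\tau$ of the subgraph of $\overline G$ induced on $R$. By inserting nodes we may assume that the root and the leaves have empty bags, and that each non-leaf node has either one child whose bag differs from its own by one vertex, or two children with the same bag as its own.

For a node $x$, let $S_x$ be the set of vertices that occur only in bags strictly below $x$. This set is $R$ at the root and is empty at the leaves. Choose a lowest node with $\vol(S_x)\geq M/2$. Then $S_x$ is the union of the sets of its two children, or is obtained from the set of its only child by adding one vertex. In either case $\vol(S_x)\leq M$.

All neighbors of $S_x$ in $R\backslash S_x$ lie in the bag of $x$. So the number of edges of $G$ from $S_x$ to $R\backslash S_x$ is at most
$$2k\delta(\tau+1)\leq\frac{k^2}{6656}\leq\theta\,\vol(S_x).$$
Thus $S_x$ is removable, a contradiction.

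(2) Put $w=|V(H)|$. Then $g\leq|E(G)|\leq k\delta tw$.

Suppose first that $a>kw/100$. Put $\lambda=\lfloor k/100\rfloor$ and $\kappa=\lambda w$, so that $\max\{\lambda,16\}\leq\kappa\leq a$. The copies of $H$ form a $(\lambda,\kappa)$-layering of length $t$, and
$$t\lambda\kappa\geq\frac{twk^2}{101^2}\geq5000\,k\delta tw\geq5000\,ab.$$
So $(a,b)$ is attained by Theorem \ref{layers}.

Now suppose that $k/4<a\leq kw/100$. Put $u=\lceil(48a/k)^2\rceil$. Then $48a/k\leq\sqrt u\leq49a/k\leq w/2$. Let $U$ be any set of $u$ vertices. It meets at least $\sqrt u$ copies of $H$, or at least $\sqrt u$ copies of $P_t$. Since $t\geq w$, it contains at most $u/w\leq\sqrt u/2$ copies of either kind. Each copy that $U$ meets without containing it contributes at least $k$ edges to $\partial U$. Hence $|\partial U|\geq k\sqrt u/2$.

Let $\omega$ be the constant function $k/(48\sqrt u)$. Then
$$|\partial U|/12-\omega(U)\geq\frac{k\sqrt u}{48}\geq a\qquad\text{and}\qquad\omega(V)\geq\frac{k^2tw}{2352a}\geq\frac ga\geq b.$$
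So $(a,b)$ is attained by Proposition \ref{cuts}.
\end{proof}

\begin{rem}
The proofs of Lemmas \ref{small remainder} and \ref{large remainder} only use that $b\leq kg/(1600a)$. For large $k$ they therefore also produce divisors with negative Brill--Noether number, and these cannot lift with their rank to a Brill--Noether general curve of genus $g$. We make no claim that the divisors constructed here lift. Whether one can always choose them to come from smoothable limit linear series when $\rho\geq0$ is a separate question.
\end{rem}

\begin{thebibliography}{ABKS14}
\bibitem[AB15]{ab} O. Amini and M. Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. \textbf{362} (2015), 55--106.

\bibitem[ABKS14]{abks} Y. An, M. Baker, G. Kuperberg and F. Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

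\bibitem[AR18]{ar} S. Atanasov and D. Ranganathan, \emph{A note on Brill--Noether existence for graphs of low genus}, Michigan Math. J. \textbf{67} (2018), 175--198.

\bibitem[Bac17]{backman} S. Backman, \emph{Riemann--Roch theory for graph orientations}, Adv. Math. \textbf{309} (2017), 655--691.

\bibitem[Bak08]{baker} M. Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BN07]{bn} M. Baker and S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem[BCD+25]{banana} M. Beougher, N. Cibu, K. Ding, S. DiSilvio, K. Heysse, S. Kononova, C. Lee, R. Morrison and K. Singal, \emph{Chip-firing games on banana trees}, arXiv:2510.03499.

\bibitem[CM23]{cm} K. Christ and Q. Ma, \emph{Bounding the number of graph refinements for Brill--Noether existence}, arXiv:2304.07405.

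\bibitem[CDPR12]{cdpr} F. Cools, J. Draisma, S. Payne and E. Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. \textbf{230} (2012), 759--776.

\bibitem[CLB16]{cl} R. Cori and Y. Le Borgne, \emph{On computation of Baker and Norine's rank on complete graphs}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[DSW22]{dsw} J. van Dobben de Bruyn, H. Smit and M. van der Wegen, \emph{Discrete and metric divisorial gonality can be different}, J. Combin. Theory Ser. A \textbf{189} (2022), 105619.

\bibitem[Duo22]{duong} Phan Thi Ha Duong, \emph{Brill--Noether conjecture on cactus graphs}, Acta Math. Vietnam. \textbf{47} (2022).

\bibitem[He17]{he} X. He, \emph{Smoothing of limit linear series on curves and metrized complexes of pseudocompact type}, arXiv preprint, 2017.

\bibitem[HKN13]{hkn} J. Hladk\'y, D. Kr\'al' and S. Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A \textbf{120} (2013), 1521--1538.

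\bibitem[KVV04]{kvv} R. Kannan, S. Vempala and A. Vetta, \emph{On clusterings: good, bad and spectral}, J. ACM \textbf{51} (2004), 497--515.

\bibitem[Luo11]{luo} Y. Luo, \emph{Rank-determining sets of metric graphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1775--1793.

\bibitem[Man19]{man1} M. Manjunath, \emph{Brill--Noether existence on graphs via $\mathbb R$-divisors, polytopes and lattices}, arXiv:1911.11514.

\bibitem[Man26]{man2} M. Manjunath, \emph{Asymptotic Brill--Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii}, arXiv:2607.15213.

\bibitem[MT26]{mt} B. Mascuch and M. Teixidor i Bigas, \emph{Divisors and harmonic morphisms on metric graphs of pseudocompact type}, arXiv:2609.38821.

\bibitem[Oss19]{osserman} B. Osserman, \emph{Limit linear series for curves not of compact type}, J. Reine Angew. Math. \textbf{753} (2019), 57--88.

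\bibitem[Sey81]{seymour} P. D. Seymour, \emph{Nowhere-zero 6-flows}, J. Combin. Theory Ser. B \textbf{30} (1981), 130--135.
\end{thebibliography}
\end{document}
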